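\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent{\it Proof.}~}{\hfill$\Box$\par\medskip}
\newcommand{\Comp}{\mathbf{Comp}}
\newcommand{\Set}{\mathit{Set}}
\newcommand{\Ass}{\mathit{Ass}}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\Mat}{\mathit{Mat}}
\newcommand{\ra}{\rightarrow}
\newcommand{\da}{\downarrow}
\newcommand{\wh}{\widehat}

\title{Presheaf computads are necessary but not sufficient\\
for semistrictness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Batanin conjectured that every weak $n$-category is equivalent to an
algebra for any contractible operad with strongly regular slices, a
condition which makes the computads of the operad a presheaf category.
We disprove this for all $n\geq 3$ by an Eckmann--Hilton argument. In the
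other direction, if the algebras for a contractible operad do represent
all weak $n$-categories, then its $n$-computads form a presheaf category.
For Gray-categories we give a criterion in which braids take the place of
permutations.
\end{abstract}

\section{Introduction}

M.~Makkai and M.~Zawadowski \cite{MZ} found that strict $3$-computads do
not form a cartesian closed category. By the Eckmann--Hilton argument a
composite of $2$-cells need not remember which factor is which, and this
violates the gluing criterion of \cite{CJ}. Starting from their example,
M.~Batanin \cite{B3} attached to a globular operad $A$ a sequence of
ordinary operads, its slices. He showed that the $n$-computads for $A$
form a presheaf category if the slices below dimension $n$ are strongly
regular, and he made two conjectures. His Conjecture~3.1 says that if such
an $n$-operad is contractible and has a system of binary compositions,
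then it is \emph{semistrict}: every weak $n$-category is weakly equivalent
to an $A$-algebra. His Conjecture~3.2 says that there is a unique
contractible $n$-operad whose $k$-th slice, for each $k<n$, is the theory
of $k$-fold monoids. The first conjecture was taken up by R.~Griffiths
\cite{Gr}, with the presheaf property as its hypothesis; see also
\cite{CC}.

Both conjectures are settled below (Theorem~\ref{counter}). The first is
false for every $n\geq 3$, under either hypothesis. In the second,
existence holds and uniqueness fails for $n\geq3$. We then prove the
reverse implication: the $n$-computads of a semistrict operad always form
a presheaf category. In fact the presheaf property says exactly that
symmetric monoidal categories can be strictified
(Theorem~\ref{converse}). The tool is the argument of \cite{MZ}, which we
extend to all operads. Computads fail to be cartesian closed precisely
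when some chain of equations permutes the factors of a composite
(Theorem~\ref{presheaf}).

In dimension $3$ such a chain determines a braid, and all Gray-categories
can be strictified if and only if these braids are trivial
(Theorem~\ref{braids}). The `only if' half of this statement is proved for
a strong notion of equivalence, and for $n\geq4$ we offer no sufficient
condition. Earlier strictification theorems, such as \cite{GPS} and
\cite{JK}, treat one theory at a time. The presheaf property for fully
weak categories is in \cite{B3} and \cite{DFMRV}. A collapse of braidings
to symmetries, like the one in our counterexample, was observed for
Penon's definition in \cite{CM}.

\section{Operads}

Our references for globular operads are \cite{B1} and \cite{L}. Let $T$ be
the free strict $\omega$-category monad on globular sets, and let $D_k$ be
the globular set generated by one $k$-cell. A $k$-cell $\pi$ of $T1$ is a
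$k$-dimensional pasting diagram. It has a globular set of cells $\wh\pi$.
The $k$-cells of $\wh\pi$ are the \emph{inputs} of $\pi$, and they form a
possibly empty set $|\pi|$. For $k\geq1$ the inputs are arranged in
\emph{columns} $u_0\ra\cdots\ra u_r$, $r\geq0$, where the $u_i$ are
parallel $(k-1)$-cells. The source of $\pi$ consists of the cells of
dimension below $k-1$ and the first cell $u_0$ of each column. A linear
order on $|\pi|$ is \emph{admissible} if it extends the order of every
column. Each admissible order presents $\pi$ as a composite, along
$(k-1)$-cells, of its whiskered inputs.

An \emph{operad} is a monad $A$ with a cartesian monad map $A\ra T$ which
is bijective on $0$-cells. The cells of $A1$ are its \emph{operations},
and the image of an operation in $T1$ is its \emph{arity}. A cell of $AX$
is a pair $\alpha[a]$ of an operation $\alpha$ and a labelling
$a:\wh\alpha\ra X$ of its arity. When operations $\beta_c$ are substituted
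in $\alpha$, the set of inputs of the result is
$\coprod_{c\in|\alpha|}|\beta_c|$. The $k$-th \emph{slice} of $A$ is the
theory whose models are the algebras for the $k$-truncation of $A$ with
exactly one cell in each dimension below $k$. A theory is \emph{strongly
regular} if it is given by a non-symmetric operad.

A map $f$ of globular sets is a \emph{trivial fibration} if it is
surjective on objects and, for parallel $u,v$, every cell $fu\ra fv$ lifts
to a cell $u\ra v$. Every map into its codomain then lifts along $f$. An
operad is \emph{contractible} if $A1\ra T1$ is a trivial fibration. Then
so is every $AX\ra TX$, and $A$ has a system of binary compositions. The
product $A\times B$ of two contractible operads, formed over $T$, is
contractible.

An algebra is \emph{$n$-dimensional} if for $k>n$ it has one $k$-cell
$u\ra v$ when $u=v$ and none otherwise. A \emph{contractible $n$-operad}
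is the same thing as a contractible operad in which operations of
dimension at least $n$ are determined by their arity, source and target.
Any algebra $Y$ for a contractible operad has an $n$-dimensional quotient
$\tau_nY$, obtained by identifying $n$-cells that are joined by an
$(n+1)$-cell.

Let $Z$ be an $(m+1)$-dimensional algebra for a contractible operad,
$m\geq1$. Parallel $(m+1)$-operations of the same arity act equally on
$Z$, because their values are joined by an $(m+2)$-cell. This gives the
following structure. In each item the data are supplied by contractibility,
and each equation compares two such operations.
\begin{itemize}
\item[(H1)] For parallel $(m-1)$-cells $u,v$, the $m$-cells $u\ra v$ and
the $(m+1)$-cells between them form a category $Z(u,v)$.
\item[(H2)] An $m$-operation $\alpha$, with a labelling of the cells of
$\wh\alpha$ of dimension below $m$, gives a functor
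$\alpha_*:\prod_{c\in|\alpha|}Z(u_c,v_c)\ra Z(u,v)$. The unit operation
gives the identity, and substitution gives composition of functors.
\item[(H3)] Parallel $m$-operations of the same arity give a natural
isomorphism $\theta_{\alpha,\alpha'}:\alpha_*\ra\alpha'_*$. We have
$\theta_{\alpha,\alpha}=1$ and
$\theta_{\alpha',\alpha''}\theta_{\alpha,\alpha'}=\theta_{\alpha,\alpha''}$,
and substitution gives horizontal composition of the $\theta$'s.
\item[(H4)] An $(m+1)$-operation from $\alpha$ to $\alpha'$ has the value
$\theta_{\alpha,\alpha'}\circ\alpha_*((f_c)_c)$, where the $f_c$ are the
composites of the columns of its argument.
\end{itemize}
This structure is preserved by maps of algebras and by restriction along
maps of contractible operads.

A \emph{weak $\omega$-category} is an algebra for Leinster's contractible
operad $L$, and a \emph{weak $n$-category} is an $n$-dimensional one. The
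operad $L$ maps to every contractible operad $A$, and we use such a map to
regard $A$-algebras as weak $\omega$-categories. Our statements hold for
every choice of it.

We use weakly invertible cells as in \cite{FHM}, call them
\emph{invertible}, and write $u\simeq v$ if there is an invertible cell
$u\ra v$. This is an equivalence relation preserved by composition. A
\emph{weak equivalence} is a map of algebras that is essentially
surjective in every dimension, that is, satisfies the definition of a
trivial fibration up to $\simeq$. The functors $\tau_n$ preserve weak
equivalences and trivial fibrations, since a zigzag of $(n+1)$-cells can be
lifted one step at a time. We need the following theorem from Section~3 of
\cite{FHM}, applied to iterated hom $\omega$-categories.
\begin{itemize}
\item[(W)] Whiskering with an invertible $j$-cell, on either side, is
essentially surjective in every dimension. So in an $(m+1)$-dimensional
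algebra $Z$, for $j\leq m$, it gives equivalences between the categories
$Z(u,v)$.
\end{itemize}

Two algebras are \emph{weakly equivalent} if they are joined by a zigzag
of weak equivalences of weak $\omega$-categories. This covers equivalences
given by weak functors, which are spans \cite{FHM}. It also covers zigzags
of algebras for Batanin's own operad, to which $L$ maps. An $A$-algebra
$Y$ and a $B$-algebra $K$ are \emph{strongly equivalent} if there is a
span $Y\leftarrow Z\ra K$ of maps of $(A\times B)$-algebras that are
trivial fibrations. Strongly equivalent algebras are weakly equivalent.

\medskip
\emph{Notation.} For an object $y$ of a weak $\omega$-category $Y$, let
$1^k_y$ be the iterated identity $k$-cell, with $1^0_y=y$. For $m\geq2$ put
\[ \Omega^m(Y,y)=(\tau_{m+1}Y)(1^{m-1}_y,1^{m-1}_y). \]
It is a monoidal category under composition of $m$-cells. Composition and
whiskering of cells are written $*$, in diagrammatic order.

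\begin{lemma}\label{loops}
If $Y$ and $Y'$ are weakly equivalent, then each $\Omega^m(Y,y)$ is
monoidally equivalent to some $\Omega^m(Y',y')$.
\end{lemma}

\begin{proof}
We may take all algebras to be $(m+1)$-dimensional. A weak equivalence
$f:Y\ra Y'$ restricts to a monoidal equivalence
$\Omega^m(Y,y)\ra\Omega^m(Y',fy)$, and every object of $Y'$ is equivalent
to some $fy$. So it is enough to compare $\Omega^m(Y,y)$ and
$\Omega^m(Y,y')$ when $y\simeq y'$.

We construct composites $W_0,\ldots,W_{m-1}$ of whiskerings by invertible
cells, with $W_k(1^k_y)\simeq1^k_{y'}$. Let $W_0$ be the identity. Given
$W_k$, take an invertible cell $h:W_k(1^k_y)\ra1^k_{y'}$ and an inverse
$h'$. For cells $x$ with $k$-source and $k$-target $1^k_y$, put
$W_{k+1}(x)=(h'*W_k(x))*h$. Whiskering preserves $\simeq$, and it
preserves identities up to $\simeq$. Hence
$W_{k+1}(1^{k+1}_y)\simeq h'*h\simeq1^{k+1}_{y'}$.

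By (H1)--(H3) the cells between two parallel $(m-2)$-cells form a
bicategory, and whiskering by a cell of dimension below $m$ is a
pseudofunctor between such bicategories. By (W) the pseudofunctor
$W_{m-1}$ is locally an equivalence. It sends $1^{m-1}_y$ to an object
equivalent to $1^{m-1}_{y'}$, and equivalent objects of a bicategory have
monoidally equivalent endomorphism categories.
\end{proof}

We shall use the following operads. Let $O$ be a symmetric operad in
$\Set$ such that $O(I)$ is non-empty for every finite set $I$, and let
$m\geq2$. The $k$-operations of $O^{(m)}$ are
\begin{itemize}
\item for $k<m$, the pasting diagrams $\pi$;
\item for $k=m$, the pairs $(\pi,o)$ with a \emph{label} $o\in O(|\pi|)$;
\item for $k>m$, the triples $(\pi,o,o')$, where $o$ and $o'$ are labels
for the $m$-source and the $m$-target of $\pi$.
\end{itemize}
Pasting diagrams are substituted as in $T$ and labels as in $O$. This is a
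contractible operad.

Let $\Ass(I)$ be the set of linear orders on $I$. A strict symmetric
monoidal category $V$ gives an $(m+1)$-dimensional $\Ass^{(m)}$-algebra
$\Sigma^mV$. It has one cell in each dimension below $m$, followed by the
objects and the arrows of $V$. An $m$-operation takes the tensor product
in the order given by its label, and the $\theta$'s are the symmetries.

The admissible orders define a contractible suboperad
$G\subseteq\Ass^{(2)}$. Its $3$-dimensional algebras are the
Gray-categories. A $2$-operation composes the whiskered inputs vertically
in the given order, and the $\theta$'s are composites of interchangers and
their inverses. A strict braided monoidal category $V$ gives a
Gray-category $\Sigma^2V$ with one object and one $1$-cell, whose
interchanger is the braiding. We write $\Br$ for the braid groupoid, whose
objects are the natural numbers.

\section{Computads}

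Fix an operad $A$. Its computads are defined by induction \cite{B2}. We
put $\Comp_0=\Set$ and $FX=X$. Suppose that we have $\Comp_{m-1}$ and a
functor $F$ from it to algebras for the $(m-1)$-truncation of $A$. Let
$\Pi_{m-1}X'$ be the set of parallel pairs of $(m-1)$-cells of $FX'$. Then
\[ \Comp_m=\Set\da\Pi_{m-1}. \]
An $m$-computad $X$ thus consists of an $(m-1)$-computad $X'$ and a set of
\emph{generators} $X_m\ra\Pi_{m-1}X'$. The terminal $m$-computad $1_m$ has
one generator for each element of $\Pi_{m-1}1_{m-1}$. The category
$\Comp_\omega$ is the limit of the $\Comp_m$.

The algebra $FX$ is obtained by adjoining the generators freely to $FX'$.
Explicitly, let $EX$ be the $m$-globular set which agrees with $FX'$ below
dimension $m$ and whose $m$-cells are the \emph{terms}, defined
inductively as follows. Each generator is a term. If $\alpha$ is an
$m$-operation and $a:\wh\alpha\ra EX$, then $\alpha[a]$ is a term, whose
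source and target are computed in $FX'$. Let $\kappa:AEX\ra EX$ be
evaluation below dimension $m$ and formation of terms in dimension $m$. A
\emph{move} replaces, at a specified position in a term, one side of a
specified instance of
\[ \kappa\eta(t)=t\qquad\mbox{or}\qquad
\kappa\,A\kappa(w)=\kappa\mu(w) \]
by the other. Here $\eta,\mu$ are the unit and multiplication of $A$, $t$
is a term and $w\in(AAEX)_m$. The $m$-cells of $FX$ are the terms modulo
moves.

The \emph{leaves} of a term are the occurrences of $m$-dimensional
generators in it. A move induces a bijection on leaves. We call $A$
\emph{rigid in dimension $m$} if every sequence of moves from a term to
itself induces the identity on its leaves. It is enough to test this in
$1_m$. Every operad is rigid in dimension $1$, where moves preserve the
order of the leaves along a path.

Let $(C_k)$ be the conjunction of three statements: $\Comp_k$ is a
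presheaf category; $F$ preserves connected limits as a functor from
$\Comp_k$ to $k$-globular sets; the action $AFX\ra FX$ is a cartesian
natural transformation on $\Comp_k$. Clearly $(C_0)$ holds. This inductive
hypothesis and the lifting of moves below follow \cite{B3}. For a term $t$
of $1_m$, let $E_tX$ be the set of terms of $X$ lying over $t$.

\begin{lemma}\label{cover}
Assume $(C_{m-1})$ and let $t$ be a term of $1_m$. Then:
\begin{enumerate}
\item $\Comp_m$ is a presheaf category and $E_t$ preserves limits.
\item The sequences of moves from $t$ to $t$ induce a group $M_t$ of
natural automorphisms of $E_t$, and the $m$-cells of $FX$ over the class
of $t$ form the set $E_tX/M_t$.
\item An element of $E_tX$ is determined by its source and by the
generators at its leaves.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The functor $\Pi_{m-1}$ preserves connected limits. By \cite{CJ} it is
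a sum of representables, and $\Set\da\Pi_{m-1}$ is a presheaf category.
Its site is obtained from that of $\Comp_{m-1}$ by adding one object for
each summand. Connected limits in $\Comp_m$ are computed componentwise.

For a cell $e$ of $F1_{m-1}$, let $E_eX$ be the fibre of $FX'$ over $e$.
The functors $E_e$, and the functors $E_t$ with $t$ a generator, preserve
connected limits and the terminal object, hence all limits. If
$t=\alpha[a]$, then $E_t$ is the limit of the $E_{a(c)}$ over the cells
$c$ of $\wh\alpha$. So it preserves limits by induction.

2. The transformation $\kappa$ is cartesian. Below dimension $m$ this is
part of $(C_{m-1})$. In dimension $m$ it is the inclusion of the terms
that are not generators, and a term is a generator if and only if its
image is. Since $A$ is a cartesian monad, $\kappa\eta$, $\kappa\,A\kappa$
and $\kappa\mu$ are cartesian too. So a move in $1_m$, in either
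direction, lifts uniquely to a move in $X$ with a prescribed initial term.
This defines $M_t$. Every cell over the class of $t$ has a representative
in $E_tX$. Two elements of $E_tX$ give the same cell exactly when they are
joined by the lift of a sequence from $t$ to $t$.

3. We use induction on $t$, the case of a generator being clear. Let
$\alpha[a]$ and $\alpha[a']$ lie over $t$ and have the same source and the
same generators at the leaves. The restrictions of $a$ and $a'$ to the
source of $\wh\alpha$ give two cells of $AFX'$ with the same value and the
same image in $AF1_{m-1}$. They are equal by $(C_{m-1})$. So $a$ and $a'$
agree on the first cell of each column. If they agree on the source of an
input, then by induction they agree on that input, and hence on its
target. Going along each column we get $a=a'$.
\end{proof}

\begin{theorem}\label{presheaf}
For any operad $A$ and any $n\leq\omega$ the following are equivalent:
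\begin{enumerate}
\item $A$ is rigid in all dimensions below $n$;
\item $\Comp_n$ is a presheaf category;
\item $\Comp_n$ is cartesian closed.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $(C_{m-1})$ holds and that $A$ is rigid in dimension $m$.
Moves preserve sources, so every $M_t$ is trivial by
Lemma~\ref{cover}(3). The fibre of $FX$ over the class of $t$ is then
$E_tX$. Hence $F$ preserves connected limits, and the quotient map
$q:EX\ra FX$ is cartesian. Let $\xi:AFX\ra FX$ be the action. Then
$\xi\circ Aq=q\circ\kappa$ is cartesian, while $Aq$ is cartesian and
surjective. So $\xi$ is cartesian, and $(C_m)$ holds. With
Lemma~\ref{cover}(1) this shows that 1 implies 2 for finite $n$. For
$n=\omega$ take the union of the sites. Clearly 2 implies 3.

Suppose that 1 fails, and let $m<n$ be the first dimension in which $A$ is
not rigid. Then $(C_{m-1})$ holds. Let $g\in M_t$ come from a sequence
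that permutes the leaves of $t$ non-trivially. Let $X$ be $1_m$ with each
$m$-dimensional generator replaced by infinitely many copies. Choose
$u\in E_tX$ with distinct generators at distinct leaves, so that
$gu\neq u$. The group $M_t$ acts diagonally on
$E_t(X\times X)=E_tX\times E_tX$. Therefore the terms
\[ (u,u)\qquad\mbox{and}\qquad(u,gu) \]
give different cells $c,c'$ of $F(X\times X)$. These cells have the same
image under each projection, and so do the parallel pairs $(c,c)$ and
$(c',c')$. Thus the functor
\[ \wh{\Pi}_m:\Comp_m\longrightarrow\Set/\Pi_m1_m \]
induced by $\Pi_m$ does not preserve binary products.

We conclude as in \cite{MZ}. By Theorem~4.1 of \cite{CJ}, the gluing along
a terminal-object-preserving functor between presheaf categories is
cartesian closed only if the functor preserves binary products. The gluing
along $\wh\Pi_m$ is $\Comp_{m+1}$, which is therefore not cartesian
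closed. It is the slice of $\Comp_n$ over the subterminal object
$1_{m+1}$. A slice of a cartesian closed category over a subterminal
object is cartesian closed, so 3 fails.
\end{proof}

\section{The counterexample}

Let $3\leq n\leq\omega$. For $2\leq k<n$ choose a strongly regular theory
$O_k$ with exactly one nullary operation, exactly one unary operation and
at least one binary operation. We may take monoids for every $k$. We may
also take $k$-fold monoids, that is, sets with $k$ monoid structures
sharing their unit. As a symmetric operad, $O_k$ comes with a map
$O_k\ra\Ass$, so every label determines an order. Put
\[ A=\prod_{2\leq k<n}O_k^{(k)},\qquad A'=A\times_{\Ass^{(2)}}G. \]
Thus $A'$ is the suboperad of $A$ in which the orders determined by the
$O_2$-labels are admissible. Both are contractible $n$-operads. They agree
with $T$ in dimensions $0$ and $1$, so their slices in those dimensions
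are the theories of sets and of monoids.

The point of $A$ is that the label of a $2$-operation is independent of
the position of its inputs. Two $2$-cells on an identity can travel all
the way round each other by strict equations, while the label still tells
them apart.

\begin{lemma}\label{slices}
Let $2\leq k<n$. In an algebra for the $k$-truncation of $A$ or $A'$ with
one cell in each dimension below $k$, the action of a $k$-operation
depends only on its $O_k$-label. The $k$-th slice of both operads is
$O_k$.
\end{lemma}

\begin{proof}
Let $Y$ be such an algebra. We argue for $A$ and indicate the one change
needed for $A'$. Labels on at most one input are unique, so $AD_j=TD_j$
for all $j$. In particular $AD_0$ is terminal. If a $k$-operation has no
inputs, its labelling in $Y$ factors through $AD_0$. So all such
operations have the same value.

Let $\omega$ have a single input $c$. Collapsing the whiskers gives a map
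$\wh\omega\ra TD_k=AD_k$ which sends $c$ to the generator. Every labelling
of $\wh\omega$ in $Y$ factors through this map, because the lower cells of
$Y$ are unique. The value of $\omega$ in $AD_k$ is the generator. Hence
$\omega$ acts on $Y$ as the identity.

Now let $\alpha$ have label $o$ and at least one input. Let $\ell$ be an
admissible order on $|\alpha|$. It presents the arity of $\alpha$ as a
composite of whiskered inputs. By contractibility we can lift these
factors to a composable sequence of cells $\omega_c$ of $A\wh\alpha$, each
with one input, running from the source of $\alpha$ to its target. Let
$\rho_{\ell,o}$ be the operation with label $o$ whose arity is a single
unwhiskered column, ordered by $\ell$. Then
\[ \alpha=\rho_{\ell,o}((\omega_c)_c),\eqno(*) \]
since the two sides have the same arity, source, target and label. So
$\alpha$ acts as $\rho_{\ell,o}$ does. If the inputs of $\alpha$ are
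placed side by side along $0$-cells, then every order is admissible. Hence
the action of $\rho_{\ell,o}$ does not depend on $\ell$. For $A'$ and
$k=2$ we take $\ell$ to be the order determined by $o$, and this last step
is not needed.

Substituting columns into columns shows that the labels act on $Y_k$ as an
$O_k$-algebra structure. Conversely, any $O_k$-algebra gives such a $Y$,
with operations acting through their labels.
\end{proof}

\begin{lemma}\label{symmetric}
For every $A$-algebra $Y$ and object $y$, the monoidal category
$\Omega=\Omega^2(Y,y)$ admits a symmetry.
\end{lemma}

\begin{proof}
We may assume that $Y$ is $3$-dimensional. Its $1$-cells compose strictly,
so $1^1_y$ is closed under all $1$-operations. By (H2) the objects of
$\Omega$, and likewise its arrows, form an algebra as in
Lemma~\ref{slices} with $k=2$. Hence the functor
$(\pi,o)_*:\Omega^{|\pi|}\ra\Omega$ depends only on $o$, and operations
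with one input give the identity functor.

We claim that $\theta_{(\pi,o),(\pi,o')}$ depends only on $o$ and $o'$.
If there are no inputs, then $o=o'$ and it is the identity. Otherwise
apply $(*)$ to $(\pi,o)$ and $(\pi,o')$, using the same $\ell$ and the
same $\omega_c$. This is the step that is impossible in $A'$. As the
$\omega_c$ give identity functors, (H3) yields
\[ \theta_{(\pi,o),(\pi,o')}=\theta_{\rho_{\ell,o},\,\rho_{\ell,o'}}. \]
Taking for $\pi$ the diagram with all inputs side by side, we see that the
right side does not depend on $\ell$. This proves the claim.

So each $o\in O_2(I)$ gives a functor $\Omega^I\ra\Omega$, and each pair
$o,o'\in O_2(I)$ gives an isomorphism $\theta_{o,o'}$ between these
functors. These isomorphisms are closed under composition, under
substitution and under relabelling of $I$. The tensor product of $\Omega$
is the functor of some $o\in O_2(\{1,2\})$, and its associativity and unit
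constraints are $\theta$'s. Let $\bar o$ be $o$ with its two arguments
transposed. Then $\theta_{o,\bar o}$ is a natural isomorphism
$x\otimes x'\ra x'\otimes x$. In each axiom for a symmetry, both sides are
a $\theta$ with the same pair of indices, so the axioms hold.
\end{proof}

\begin{theorem}\label{counter}
Let $3\leq n\leq\omega$. The contractible $n$-operads $A$ and $A'$ have
the same strongly regular slices below dimension $n$, and the
$n$-computads of each form a presheaf category. Every Gray-category is an
$A'$-algebra, but the Gray-category $\Sigma^2\Br$ is not weakly equivalent
to any $A$-algebra.

Consequently Conjecture~3.1 of \cite{B3} is false. Operads with the slices
required in Conjecture~3.2 of \cite{B3} exist, but they are not unique and
need not be semistrict.
\end{theorem}

\begin{proof}
The slices are given by Lemma~\ref{slices}. For $2\leq k<n$, the labels in
a $k$-dimensional term order its leaves lexicographically, and moves
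preserve this order. So both operads are rigid below dimension $n$, and
Theorem~\ref{presheaf} applies. Gray-categories are $A'$-algebras by
restriction along $A'\ra G$.

Suppose that $\Sigma^2\Br$ is weakly equivalent to an $A$-algebra. By
Lemmas~\ref{loops} and~\ref{symmetric}, the monoidal category $\Br$ then
admits a symmetry $s$. The braid $s_{1,1}$ has square $1$ in an infinite
cyclic group, so it is the identity. By the hexagon axiom $s_{2,1}$ is the
identity as well. Naturality of $s_{2,1}$ now identifies the two standard
generators of the braid group on three strands, which is absurd.

In particular $A$ is not semistrict and is not isomorphic to $A'$. For the
last assertion take $O_k$ to be the theory of $k$-fold monoids.
\end{proof}

\emph{Remark.} The failure is already visible on groupoids. Take the
braided categorical group with objects $\mathbb Z/2$, automorphism groups
$\mathbb Z/4$, associator $a_{1,1,1}=2$ and braiding $c_{1,1}=1$. The
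hexagon axiom forces $2s_{1,1}=2$ for any braiding $s$ on this monoidal
category, so it admits no symmetry. The corresponding Gray-groupoid is
therefore not weakly equivalent to an $A$-algebra.

\emph{Remark.} For $n=3$ and $O_2=\Ass$ we have $A'=G$. So the second
slice of $G$, as defined here, is the theory of monoids, whereas \cite{B3}
lists $2$-fold monoids for the Gray operad. Theorem~\ref{counter} covers
both theories.

\section{The converse}

From now on $A$ is an arbitrary contractible operad and $m\geq2$.

\begin{lemma}\label{necessary}
Suppose that, for some $A$-algebra $Y$ and object $y$, the unit of
$\Omega^m(Y,y)$ is a zero object and some object of $\Omega^m(Y,y)$ is not
zero. Then $A$ is rigid in dimension $m$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is $(m+1)$-dimensional. Let $P=AD_0$, and let
$P\ra Y$ be the map given by $y$. We use the same names for cells of $P$
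and their images. Since $P\ra1$ is a trivial fibration, any two parallel
cells of $P$ are joined by a cell. Hence all its cells of positive
dimension are invertible. We make two observations.

(a) \emph{If $z:u\ra v$ is an $m$-cell of $P$, then $z$ is a zero object
of $Y(u,v)$, and $Y(u,v)$ has a non-zero object.} Whisker on both sides
with cells of $P$ of dimensions $1,\ldots,m$ in turn, so as to carry the
boundary of $1^m_y$ to that of $z$. By (W) this gives an equivalence
$\Omega^m(Y,y)\ra Y(u,v)$. It sends the unit to a cell of $P$ parallel to
$z$, hence isomorphic to $z$.

(b) \emph{Let $c$ be an input of an $m$-operation $\alpha$, and label all
other cells of $\wh\alpha$ in $P$. Then $\alpha_*$ is an equivalence as a
functor of the variable $c$.} In $T\wh\alpha$, a $k$-cell parallel to the
$k$-source of the whole diagram receives a $(k+1)$-cell from that source
and sends one to the $k$-target. Moreover the only $m$-cell parallel to
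the whole diagram is the whole diagram. Both facts follow by induction on
dimension, since the hom from the first object to the last is a product of
free $\omega$-categories on pasting diagrams. Lifting along
$A\wh\alpha\ra T\wh\alpha$, we can therefore choose successively $j$-cells
$l_j,r_j$ of $A\wh\alpha$, for $1\leq j\leq m$, such that
\[ \beta=l_m*(\cdots(l_1*c*r_1)\cdots)*r_m \]
is defined and parallel to $\alpha$. Then $\beta$ has the same arity as
$\alpha$, so $c$ occurs in no $l_j$ or $r_j$. The values of these cells
thus lie in $P$. By (W) the functor $\beta_*$ is an equivalence in the
variable $c$, and by (H3) so is $\alpha_*$.

Choose a map of truncated algebras $F1_m\ra P$. This is possible generator
by generator. Let $z_g$ be the image of an $m$-dimensional generator $g$,
and let $x_g$ be a non-zero object of the category containing $z_g$. By
(H2) a term $t$ of $1_m$ gives a functor $t_*$ with one variable for each
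leaf. A move leaves this functor unchanged, once the leaves are identified.

Suppose that a sequence of moves from $t$ to $t$ does not fix the leaf
$\lambda$. Put the object $x_g$ at every leaf with generator $g$. Let $f$
be the family of endomorphisms which is $0$ at $\lambda$ and $1$
elsewhere, and let $f'$ be the permuted family. Then $t_*(f)=t_*(f')$, and
$f'$ is $1$ at $\lambda$. Let $i$ and $r$ be the families which are $1$ at
$\lambda$ and are the maps $z_g\ra x_g$ and $x_g\ra z_g$ elsewhere.
Listing $\lambda$ first, we get
\[ t_*(0,1_z,\ldots,1_z)=t_*(rfi)=t_*(rf'i)=t_*(1,1_z,\ldots,1_z). \]
By (b), applied at each node between $\lambda$ and the root, the functor
$t_*(-,z,\ldots,z)$ is an equivalence. So $0=1$ on a non-zero object, a
contradiction.
\end{proof}

Let $R$ be either $\Ass^{(m)}$ or, when $m=2$, the operad $G$. Put
$Q=A\times R$. It agrees with $A$ below dimension $m$, so the two operads
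have the same $m$-computads. We write $F_Q$ and $F_A$ for their free
algebras. A $Q$-term is an $A$-term with an order on the inputs of each
node, which must be admissible if $R=G$. A \emph{path} is a sequence of
$Q$-terms in which each step is a move or a change of the order at one
node.

Let $Z$ be an $(m+1)$-dimensional $Q$-algebra, with a map from $F_QX$ to
its cells of dimension at most $m$. Then each path has a \emph{value}, an
invertible $(m+1)$-cell of $Z$. A move has an identity as its value. A
change of order has as its value the corresponding $\theta$, carried
through the functors of the nodes between it and the root.

\begin{lemma}\label{descent}
An $(m+1)$-dimensional $R$-algebra $K$ is strongly equivalent to an
$A$-algebra if and only if, for every $m$-computad $X$ and every map
$\varphi:F_QX\ra K$, all closed paths have identities as values.
\end{lemma}

\begin{proof}
Let $Y\leftarrow Z\ra K$ be a strong equivalence. After applying
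$\tau_{m+1}$, both legs are bijective on the $(m+1)$-cells between any two
parallel $m$-cells. Lift $\varphi$ to $Z$, generator by generator. The
value of a closed path in $Z$ is an endomorphism. Its image in $Y$ is an
identity, because a change of order goes to some $\theta_{\alpha,\alpha}$.
So it is an identity in $Z$, and hence in $K$.

For the converse we construct $X$ and $\varphi$ by induction. The objects
of $X$ are those of $K$. For $1\leq k\leq m$ the $k$-dimensional
generators are the triples $(u,v,x)$, where $u,v$ are parallel
$(k-1)$-cells already constructed and $x:\varphi u\ra\varphi v$. Extend
$F_QX$ to an $(m+1)$-dimensional $Q$-algebra $Z$ by taking, for parallel
$m$-cells $a,b$, the cells $a\ra b$ to be the cells
$\varphi a\ra\varphi b$ of $K$. Then $Z\ra K$ is a trivial fibration, and
closed paths have identities as values in $Z$.

The map $p:F_QX\ra F_AX$ is bijective below dimension $m$ and surjective
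in dimension $m$. Any move of $A$-terms can be performed on a $Q$-term
after changing the orders at the nodes involved. So two $Q$-terms have the
same image in $F_AX$ exactly when they are joined by a path. Whenever
$pa=pb$, the value of such a path is therefore a well-defined isomorphism
$\nu_{a,b}:a\ra b$. The $\nu$'s contain the identities, and they are
closed under composition and under the functors $\delta_*$ of the
$m$-operations of $Q$. They also contain the components of
$\theta_{\delta,\delta'}$ whenever $\delta$ and $\delta'$ have the same
image in $A$.

Extend $F_AX$ to an $(m+1)$-dimensional globular set $Y$, whose
$(m+1)$-cells are those of $Z$ modulo composition with $\nu$'s on both
sides. Then $Z\ra Y$ is a trivial fibration. To let an $(m+1)$-operation
of $A$ act on $Y$, lift the operation to $Q$ and its argument to $Z$. By
(H4) the resulting value has the form
\[ \theta_{\delta,\delta'}\circ\delta_*((f_c)_c). \]
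Another lift of the argument changes each $f_c$ by $\nu$'s on both sides.
By naturality of $\theta$ it changes the value in the same way. Another
lift of the operation, with source $\varepsilon$ and target
$\varepsilon'$, composes the value with $\theta_{\varepsilon,\delta}$ and
$\theta_{\delta',\varepsilon'}$, which are $\nu$'s. So the action is well
defined, and it depends only on the arity, source and target of the
operation. The algebra axioms for $Y$ follow from those for $Z$, because
$QQZ\ra AAY$ is surjective. Thus $Y\leftarrow Z\ra K$ is a strong
equivalence.
\end{proof}

Let $\Mat$ be the category of matrices over the field with two elements.
It is strict symmetric monoidal under direct sum.

\begin{theorem}\label{converse}
For a contractible operad $A$ and $n\leq\omega$ the following are
equivalent:
\begin{enumerate}
\item the $n$-computads for $A$ form a presheaf category;
\item for $2\leq m<n$ and every strict symmetric monoidal category $V$,
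the algebra $\Sigma^mV$ is strongly equivalent to an $A$-algebra;
\item for $2\leq m<n$, the algebra $\Sigma^m\Mat$ is weakly equivalent to
an $A$-algebra.
\end{enumerate}
In particular, if every weak $n$-category is weakly equivalent to an
$A$-algebra, then the $n$-computads for $A$ form a presheaf category.
\end{theorem}

\begin{proof}
Assume 1 and take $R=\Ass^{(m)}$. A $Q$-term evaluates in $\Sigma^mV$ to
the tensor product of its leaves in lexicographic order. Moves preserve
this order, and changes of order give the canonical symmetries. So the
value of a closed path is the symmetry for the permutation that it induces
on the leaves. Forgetting the orders gives a closed sequence of moves of
$A$-terms with the same permutation. By Theorem~\ref{presheaf} this
permutation is trivial, and Lemma~\ref{descent} gives 2.

Clearly 2 implies 3. The unit of $\Mat$ is a zero object, and $\Mat$ has
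non-zero objects. So 3 implies that $A$ is rigid below dimension $n$, by
Lemmas~\ref{loops} and~\ref{necessary}. Theorem~\ref{presheaf} then
gives~1.
\end{proof}

\section{Braids}

Let $S$ be the free sesquicategory on a strict $2$-computad. A $2$-cell
$d$ of $S$ is given by its source, a string of edges, and a list of layers
$(x_1,a_1),\ldots,(x_k,a_k)$. Here $x_i$ is a generator and $a_i$ is the
number of edges to its left. Write $x^-$ and $x^+$ for the lengths of the
source and target of $x$, and put $\partial x=x^+-x^-$. The interchanger
$\sigma_i$ is \emph{defined} at $d$ if $a_i+x_i^+\leq a_{i+1}$. It then
replaces layers $i$ and $i+1$ by
\[ (x_{i+1},\,a_{i+1}-\partial x_i),\quad(x_i,\,a_i). \]
This is a partial injection on $2$-cells. Given a map from $S$ to a
Gray-category $K$, a word in the $\sigma_i^{\pm1}$ which is defined at $d$
has a value, an invertible $3$-cell of $K$. Words are read from left to
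right.

A coherence statement of the following kind appears in Appendix~A of
\cite{Sc}, and the local confluence of interchangers is studied in
\cite{DV}. We include a short proof.

\begin{lemma}\label{interchangers}
If a word defined at $d$ represents the trivial braid, then it ends at $d$
and its value is an identity.
\end{lemma}

\begin{proof}
Take three consecutive layers $(x,a),(y,b),(z,c)$. The word
$\sigma_1\sigma_2\sigma_1$ is defined if and only if
\[ a+x^+\leq b,\qquad a+x^+\leq c,\qquad b+y^+\leq c. \]
The word $\sigma_2\sigma_1\sigma_2$ is defined if and only if
\[ b+y^+\leq c,\qquad a+x^+\leq c-\partial y,\qquad a+x^+\leq b. \]
In each line the middle inequality follows from the other two. So either
word is defined exactly when both $\sigma_1$ and $\sigma_2$ are. The two
words end at the same $2$-cell, and their values agree by naturality of
interchangers. The same statements hold for $\sigma_i\sigma_j$ and
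$\sigma_j\sigma_i$ when $|i-j|>1$, since these involve disjoint layers.

Two things follow. First, the braid relations can be applied to a positive
word defined at $d$ without changing its end or its value. Second, in any
word defined at $d$ we may replace $\sigma_i^{-1}\sigma_j$, again without
changing the end or the value, by
\[ \mbox{the empty word},\qquad
\sigma_j\sigma_i\sigma_j^{-1}\sigma_i^{-1},\qquad\mbox{or}\qquad
\sigma_j\sigma_i^{-1}, \]
according as $|i-j|$ is $0$, $1$, or greater. For braid words this process
always terminates, in a word $pq^{-1}$ with $p,q$ positive \cite{De}. If
the braid is trivial, then $p$ and $q$ are equal in the positive braid
monoid, since that monoid embeds in the braid group \cite{Ga}. So $q$ is
defined at $d$, with the same end and value as $p$. As $q$ acts
injectively, $pq^{-1}$ returns to $d$ and its value is an identity.
\end{proof}

Now take $m=2$ and $R=G$. For a $2$-computad $X$, let
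$F_QX\ra\Sigma^2\Br$ send each $2$-dimensional generator to the object
$1$. The value of a closed path under this map is its \emph{braid}.

\begin{theorem}\label{braids}
For a contractible operad $A$ the following are equivalent:
\begin{enumerate}
\item every Gray-category is strongly equivalent to an $A$-algebra;
\item $\Sigma^2\Br$ is strongly equivalent to an $A$-algebra;
\item every closed path has the trivial braid.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly 1 implies 2, and 2 implies 3 by Lemma~\ref{descent}. Assume 3, and
let $\varphi:F_QX\ra K$ be a map to a Gray-category. Replace each $1$-cell
of $F_QX$ by its underlying string of edges. This turns $X$ into a strict
$2$-computad, with free sesquicategory $S$. Both $\varphi$ and the map to
$\Sigma^2\Br$ factor through $S$.

A move does not change the image of a term in $S$. A change of admissible
order is a composite of transpositions of consecutive inputs from
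different columns. The value of such a transposition is a whiskered
interchanger of two $2$-cells coming from $S$, or its inverse. The axioms
of a Gray-category expand it as a word in the $\sigma_i^{\pm1}$, and the
same word serves for every map from $S$ to a Gray-category. So a closed
path gives one word which computes its value both in $K$ and in
$\Sigma^2\Br$. By 3 this word represents the trivial braid. By
Lemma~\ref{interchangers} its value in $K$ is an identity, and
Lemma~\ref{descent} gives 1.
\end{proof}

\emph{Remark.} Every tricategory is triequivalent to a Gray-category
\cite{GPS}, so condition 3 yields a coherence theorem for tricategories.
By Theorem~\ref{presheaf}, the $3$-computads for $A$ form a presheaf
category exactly when the braids of all closed paths are pure. For the
operad of Theorem~\ref{counter} they are all pure and not all trivial.

\end{document}
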